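\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\title{Empirical approximation of non-degenerate McKean--Vlasov dynamics: a short proof by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
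\maketitle

\begin{abstract}
Cao and Du proved that the empirical measures of a dissipative, weakly interacting McKean--Vlasov process with additive noise, and of its path-dependent counterpart, approach the invariant measure at a polynomial rate in Wasserstein distance. We derive their three theorems from one short argument, which compares the empirical measure with an average of conditional laws of the same process. It needs no coupling of a path-dependent equation, no ergodic theorem for an auxiliary Markov process and no Fourier analysis. It also gives the weighted theorem under a weaker condition on the interaction.
\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion in $\R^d$. We study the approximation of the invariant measure $\mu^*$ of the McKean--Vlasov equation
\begin{equation}\label{mv}
\dd X_t=b\big(X_t,\Lcal(X_t)\big)\dd t+\dd B_t,
\end{equation}
where $\Lcal(X_t)$ is the law of $X_t$. Du, Jiang and Li \cite{DJL} replaced this law by the empirical measure of a single path. This leads to a self-interacting diffusion (cf.~\cite{BLR}),
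\begin{equation}\label{sid}
\dd Z_t=b\big(Z_t,\Ecal_t(Z)\big)\dd t+\dd B_t,\quad Z_0=X_0,\qquad
\Ecal_t(Z):=\frac1t\int_0^t\delta_{Z_s}\,\dd s.
\end{equation}
They proved that $\Ecal_t(Z)$ converges to $\mu^*$ under a strong monotonicity condition, which excludes double-well drifts such as that of the Curie--Weiss model. Cao and Du \cite{CD} showed that dissipativity at large distances and weak interaction are enough. They obtained
\[
\E\big[\Wcal_1(\Ecal_t(X),\mu^*)\big],\ \E\big[\Wcal_1(\Ecal_t(Z),\mu^*)\big]=O(t^{-\eps})
\]
for an explicit range of $\eps$, and a similar bound for weighted empirical measures.

The proof in \cite{CD} joins each process to the Markov diffusion with drift $b(\cdot,\mu^*)$ by an approximate reflection coupling. The empirical measure of that diffusion is then estimated through contraction in H\"older metrics and approximation by Fourier series, following \cite{Kl,Ri}. The three theorems are closed by three different Gronwall-type arguments.

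We work with the given process alone. Let $\pi_s$ be the conditional law of $Z_s$ given the past up to a time of about $s-\tau$, where $\tau$ is of order $\log t$. Then
\begin{equation}\label{split}
\Wcal_1(\Ecal_t(Z),\mu^*)\le
\Wcal_1\Big(\Ecal_t(Z),\frac1t\int_0^t\pi_s\,\dd s\Big)+\frac1t\int_0^t\Wcal_1(\pi_s,\mu^*)\,\dd s .
\end{equation}
The first term is small for \emph{every} adapted process with bounded moments, because the errors $\delta_{Z_s}-\pi_s$ at distant times are orthogonal. The second term involves only laws at a single time. Duhamel's formula therefore bounds it by a convolution of the earlier errors with a kernel $K$. The total mass of $K$ is at most the constant $f'(0)$ in the weak interaction condition of \cite{CD}, and so one absorption argument gives all three theorems.

The tools are classical. The kernel comes from the ordinary reflection coupling and comparison with a one-dimensional diffusion \cite{LR,CL,Eb}. The function $f$, and the role of $f'(0)$ as a gradient bound for the Poisson equation, appear in \cite{Wu,LWZ}. Duhamel's formula is a familiar device for McKean--Vlasov equations; see for instance \cite{Hu}. Our use of dyadic cubes follows \cite{DSS,BLG,FG}. Two recent works are close to \eqref{split}. Pag\`es and Panloup \cite{PP} apply dyadic cubes to non-Markovian processes whose conditional laws converge to equilibrium at a known rate; for \eqref{sid}, such a rate is part of what has to be proved. Wang and Zhao \cite{WZ} compare an empirical measure with an average of conditional laws for sequentially interacting particles. Our contribution is to combine the splitting \eqref{split} with a kernel of the right mass. For related approximation results in other settings, see \cite{DRSW} on exponential weights and \cite{CP,ABCK} on discrete schemes under contractivity at all distances.

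Section \ref{results} gives the assumptions and the theorems. Section \ref{proofs} deduces the theorems from two propositions, one for each term of \eqref{split}. These are proved in Sections \ref{conditional} and \ref{adapted}.

We write $|g|_1$ for the Lipschitz constant of a function $g$, $\mu(g)$ for its integral, and $\|\cdot\|_q$ for the norm of $L^q(\p)$. On the space $\Pcal_1(\R^d)$ of probability measures with a finite first moment, the $1$-Wasserstein distance is
\[
\Wcal_1(\mu,\nu)=\sup_{|g|_1\le1}|\mu(g)-\nu(g)|.
\]
It is convex in each argument, and the supremum can be restricted to a fixed countable family of bounded functions. The letter $C$ denotes a finite constant that may change from line to line and does not depend on time variables.

\section{Main results}\label{results}

We state the unweighted results first and the weighted one afterwards.

\subsection{Convergence of empirical measures}

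\begin{assum}\label{dissi}
The map $b:\R^d\times\Pcal_1(\R^d)\to\R^d$ is continuous. There is a nondecreasing function $\kappa:(0,\infty)\to\R$, with $\kappa_\infty:=\lim_{r\to\infty}\kappa(r)\in(0,\infty]$ and $\lim_{r\to0}r\kappa(r)=0$, such that
\begin{equation}\label{kappa}
\langle x-y,b(x,\mu)-b(y,\mu)\rangle\le-\kappa(|x-y|)|x-y|^2
\quad\text{for all $x\ne y$ and all $\mu$.}
\end{equation}
\end{assum}

Define $f$ on $[0,\infty)$ by $f(0)=0$ and
\begin{equation}\label{f}
f'(r)=\frac12\int_r^\infty s\exp\Big(-\frac12\int_r^su\kappa(u)\,\dd u\Big)\dd s .
\end{equation}
Since $\kappa\le\kappa_\infty$, we have $\kappa_\infty f'(0)\ge1$.

\begin{assum}\label{weak}
There is $\eta\in(0,1/f'(0))$ such that $|b(x,\mu)-b(x,\nu)|\le\eta\Wcal_1(\mu,\nu)$ for all $x,\mu,\nu$.
\end{assum}

\begin{assum}\label{moment}
$\E|X_0|^q<\infty$ for some $q>1$.
\end{assum}

A solution is a continuous process adapted to a filtration $(\Fcal_t)$ for which $B$ is a Brownian motion. For \eqref{mv} it is understood, as usual, that $\E|X_t|$ is locally bounded in $t$. As in \cite{CD}, the invariant measure $\mu^*\in\Pcal_1(\R^d)$ is part of the setting. We use only its definition: \eqref{mv} has a solution $Y$ with $\Lcal(Y_t)=\mu^*$ for all $t$. Put
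\[
\eps_*:=\min\Big\{\frac1d,\frac12\Big\}\Big(1-\frac1q\Big).
\]

\begin{theo}\label{thmX}
Let Assumptions \ref{dissi}--\ref{moment} hold and let $X$ solve \eqref{mv}. If $0<\eps<\eps_*$, then
\[
\E\big[\Wcal_1(\Ecal_t(X),\mu^*)\big]=O(t^{-\eps}).
\]
\end{theo}

\begin{theo}\label{thmZ}
Let Assumptions \ref{dissi}--\ref{moment} hold and let $Z$ solve \eqref{sid}. If $0<\eps<\min\{\eps_*,1-\eta f'(0)\}$, then
\[
\E\big[\Wcal_1(\Ecal_t(Z),\mu^*)\big]=O(t^{-\eps}).
\]
\end{theo}

\subsection{Convergence of weighted empirical measures}

A weight family is a measurable family $w=(w_t)_{t\ge0}$ of probability measures on $[0,1]$. It defines the weighted empirical measures $\Ecal^w_t(Z):=\int_0^1\delta_{Z_{tu}}\,w_t(\dd u)$ and the equation
\begin{equation}\label{wsid}
\dd Z_t=b\big(Z_t,\Ecal^w_t(Z)\big)\dd t+\dd B_t,\quad Z_0=X_0 .
\end{equation}
For $\eps\in(0,1]$, we write $w\in\mathbf\Pi_1(\eps)$ if
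\[
\eta f'(0)\limsup_{t\to\infty}\int_0^1u^{-\eps}\,w_t(\dd u)<1,
\]
and $w\in\mathbf\Pi_2(\eps)$ if both
\[
\int_0^1t^\eps\wedge u^{-\eps}\,w_t(\dd u)
\quad\text{and}\quad
\int_0^1\!\!\int_0^1t^\eps\wedge|u-u'|^{-\eps}\,w_t(\dd u)\,w_t(\dd u')
\]
stay bounded as $t\to\infty$.

\begin{theo}\label{thmW}
Let Assumptions \ref{dissi}--\ref{moment} hold. Let $\eps_1,\eps_2\in(0,1]$, $w\in\mathbf\Pi_1(\eps_1)\cap\mathbf\Pi_2(\eps_2)$ and $\overline w\in\mathbf\Pi_2(\eps_2)$, and let $Z$ solve \eqref{wsid}. If $0<\eps<\min\{\eps_1,\eps_2\eps_*\}$, then
\[
\E\big[\Wcal_1(\Ecal^{\overline w}_t(Z),\mu^*)\big]=O(t^{-\eps}).
\]
\end{theo}

\begin{re}
These statements contain Theorems 2.1--2.3 of \cite{CD}, with the same exponents. That paper assumes a uniform $L^q$ bound for the diffusion with drift $b(\cdot,\mu^*)$ started from $X_0$; at time $0$ this is Assumption \ref{moment}. Its weighted theorem has $\kappa_\infty f'(0)^2$ in place of $f'(0)$, both in Assumption \ref{weak} and in the definition of $\mathbf\Pi_1$. These hypotheses imply ours, because $\kappa_\infty f'(0)\ge1$.
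\end{re}

\section{Proof of Theorems \ref{thmX}, \ref{thmZ} and \ref{thmW}}\label{proofs}

Lebesgue measure belongs to $\mathbf\Pi_1(\eps_1)$ for $\eps_1<1-\eta f'(0)$ and to $\mathbf\Pi_2(\eps_2)$ for $\eps_2<1$. Hence Theorem \ref{thmZ} is a special case of Theorem \ref{thmW}. We prove Theorems \ref{thmX} and \ref{thmW} together. For the former, $\overline w$ is Lebesgue measure and $\eps_2<1$ is chosen so that $\eps<\eps_2\eps_*$.

\subsection{A common form of the equations}

We may assume that \emph{$\kappa$ is locally Lipschitz on $(0,\infty)$ and $\kappa_\infty<\infty$}. Indeed, the functions $\kappa_n(r)=n\int_{1-1/n}^1\min\{\kappa(ru),n\}\,\dd u$, $n\ge2$, have these properties, satisfy Assumption \ref{dissi}, and increase to $\kappa$ almost everywhere. The corresponding values of $f'(0)$ converge to the original one, and all our conditions on $f'(0)$ are strict inequalities.

Let $(\xi_t,\nu_t)$ stand for either $(X_t,\Lcal(X_t))$ or $(Z_t,\Ecal^w_t(Z))$, and put $b^*:=b(\cdot,\mu^*)$. In both cases
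\begin{equation}\label{common}
\dd\xi_t=\big(b^*(\xi_t)+\beta_t\big)\dd t+\dd B_t,\qquad|\beta_t|\le\eta\Wcal_1(\nu_t,\mu^*),
\end{equation}
where $\beta_t:=b(\xi_t,\nu_t)-b^*(\xi_t)$. We write $a(t):=\E[\Wcal_1(\nu_t,\mu^*)]$.

\begin{lemma}\label{moments}
We have $\sup_t\|\xi_t\|_q<\infty$. In particular, $a$ is bounded.
\end{lemma}

\begin{proof}
Since $\eta<1/f'(0)\le\kappa_\infty$, we can fix $\alpha\in(\eta,\kappa_\infty)$. Taking $y=0$ in \eqref{kappa} gives $\langle x,b^*(x)\rangle\le C|x|-\alpha|x|^2$. Also $|\beta_t|\le C+\eta\nu_t(|\cdot|)$. Set $U_t:=(1+|\xi_t|^2)^{1/2}$. It\^o's formula for $e^{\alpha t}U_t$ yields
\begin{equation}\label{U}
U_t\le U_0+C+\eta\int_0^te^{-\alpha(t-s)}\nu_s(|\cdot|)\,\dd s+G_t,
\end{equation}
where $G_t:=\int_0^te^{-\alpha(t-s)}U_s^{-1}\langle\xi_s,\dd B_s\rangle$. By the Burkholder--Davis--Gundy inequality, $\sup_t\|G_t\|_q<\infty$ and $\sup_{s\le t}|G_s|\in L^q$.

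It follows that $M_t:=\sup_{s\le t}\|U_s\|_q$ is finite. For $X$ this is because $\nu_s(|\cdot|)=\E|X_s|$ is locally bounded. For $Z$ we have $\nu_s(|\cdot|)\le\sup_{r\le s}U_r$, so that \eqref{U} gives $(1-\eta/\alpha)\sup_{s\le t}U_s\le U_0+C+\sup_{s\le t}|G_s|$.

In both cases $\|\nu_s(|\cdot|)\|_q\le M_s$. Taking norms in \eqref{U}, we get $M_t\le C+(\eta/\alpha)M_t$, and so $M_t$ is bounded.
\end{proof}

The following two propositions control the two terms of \eqref{split}. We write $(K*a)(t):=\int_0^tK(t-r)a(r)\,\dd r$.

\begin{prop}\label{bias}
There are a constant $c>0$ and a Borel function $K\ge0$ with
\begin{equation}\label{K}
K(t)\le Ce^{-ct},\qquad\int_0^\infty K(t)\,\dd t\le f'(0),
\end{equation}
such that, for all $0\le s\le t$,
\[
\E\big[\Wcal_1\big(\Lcal(\xi_t\mid\Fcal_s),\mu^*\big)\big]\le Ce^{-c(t-s)}+\eta(K*a)(t).
\]
\end{prop}

Given $\tau>0$, put $\sigma(s):=\tau(\lfloor s/\tau\rfloor-1)^+$, so that
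\begin{equation}\label{lag}
s\wedge\tau\le s-\sigma(s)<2\tau .
\end{equation}
Let $\pi_s:=\Lcal(\xi_s\mid\Fcal_{\sigma(s)})$. We take it to be the time-$s$ marginal of a regular conditional law of the whole path. As $\sigma$ takes countably many values, $\pi_s$ is jointly measurable in $(s,\omega)$.

\begin{prop}\label{fluct}
Let $\xi$ be any continuous adapted process in $\R^d$ with $\sup_s\|\xi_s\|_q\le M$, where $q>1$ and $M>0$. Let $m$ be a probability measure on $[0,\infty)$, and put $p:=(m\otimes m)\{(s,s'):|s-s'|<2\tau\}$. If $0<\theta<\min\{1/d,1/2\}$, then
\[
\E\Big[\Wcal_1\Big(\int\delta_{\xi_s}\,m(\dd s),\int\pi_s\,m(\dd s)\Big)\Big]\le C_{d,\theta}\,M\,p^{\theta(1-1/q)} .
\]
\end{prop}

\subsection{Convergence rates}

\emph{Step 1: the basic inequality.} We claim that, for every $v\in\mathbf\Pi_2(\eps_2)$ and all large $t$,
\begin{equation}\label{master}
\E\big[\Wcal_1(\Ecal^v_t(\xi),\mu^*)\big]\le Ct^{-\eps}+\eta\int_0^1(K*a)(tu)\,v_t(\dd u).
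\end{equation}
Choose $\theta<\min\{1/d,1/2\}$ with $\eps<\eps_2\theta(1-1/q)$. Let $\tau:=c^{-1}\log t$, with $t$ so large that $2\tau\ge1$, and let $m$ be the image of $v_t$ under $u\mapsto tu$.

If $t|u-u'|<2\tau$, then $t^{\eps_2}\wedge|u-u'|^{-\eps_2}\ge(t/2\tau)^{\eps_2}$. Markov's inequality and the definition of $\mathbf\Pi_2(\eps_2)$ give $p\le C(\tau/t)^{\eps_2}$. By Lemma \ref{moments} and Proposition \ref{fluct},
\[
\E\Big[\Wcal_1\Big(\Ecal^v_t(\xi),\int\pi_s\,m(\dd s)\Big)\Big]\le Ct^{-\eps}.
\]
By convexity, Proposition \ref{bias} and \eqref{lag},
\[
\E\Big[\Wcal_1\Big(\int\pi_s\,m(\dd s),\mu^*\Big)\Big]
\le\int_0^1\big(Ce^{-ctu}+Ct^{-1}+\eta(K*a)(tu)\big)\,v_t(\dd u).
\]
Since $e^{-ctu}\le Ct^{-\eps_2}(t^{\eps_2}\wedge u^{-\eps_2})$, the first term of the integrand contributes $O(t^{-\eps_2})$. Adding the two estimates proves \eqref{master}.

\medskip
\emph{Step 2: decay of $a$.} For all large $t$ we have
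\begin{equation}\label{closed}
a(t)\le Ct^{-\eps}+\eta\int_0^1(K*a)(tu)\,w_t(\dd u).
\end{equation}
For $Z$, this is \eqref{master} with $v=w$. For $X$, it holds with $w_t:=\delta_1$, by convexity and Proposition \ref{bias} with $s=0$. In both cases there are $t_0\ge1$ and $\Theta<1/(\eta f'(0))$ such that \eqref{closed} holds and $\int_0^1u^{-\eps}w_t(\dd u)\le\Theta$ for all $t\ge t_0$.

Let $h(t):=(N+t)^{-\eps}$ with $N\ge1$. For $0\le r\le t$ and $0<u\le1$,
\[
h(t-r)\le(1+r/N)h(t),\qquad h(tu)\le u^{-\eps}h(t).
\]
The first inequality gives $K*h\le L_Nh$, where $L_N:=\int_0^\infty(1+r/N)K(r)\,\dd r$. By \eqref{K}, we can fix $N$ so large that $\gamma:=\eta L_N\Theta<1$.

Since $a$ is bounded, $A_T:=\sup_{t\le T}a(t)/h(t)$ is finite, and $a\le Ch$ on $[0,t_0]$. For $t_0\le t\le T$, \eqref{closed} gives
\[
a(t)\le Ch(t)+\eta L_NA_T\int_0^1h(tu)\,w_t(\dd u)\le(C+\gamma A_T)h(t).
\]
Hence $A_T\le C+\gamma A_T$, with $C$ independent of $T$. Therefore $a\le Ch$ on $[0,\infty)$.

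\medskip
\emph{Step 3: conclusion.} For $t\ge1$ and $u\in[0,1]$ we now have
\[
(K*a)(tu)\le Ch(tu)\le Ct^{-\eps}(t^{\eps}\wedge u^{-\eps})\le Ct^{-\eps}(t^{\eps_2}\wedge u^{-\eps_2}).
\]
Inserting this in \eqref{master} with $v=\overline w$ proves the theorems. \qed

\begin{re}
If only $\E|X_0|<\infty$, the three theorems still hold, even with $\eps_*=\min\{1/d,1/2\}$. Lemma \ref{moments} remains true for $q=1$, and higher moments enter only through Proposition \ref{fluct} in Step 1. To apply that proposition, condition on each event $\Omega_k=\{k\le|X_0|<k+1\}$ of positive probability. Then $B$ is still a Brownian motion and $\pi_s$ is unchanged. The proof of Lemma \ref{moments} gives $M\le C_q(1+k)$ for every $q$; for $X$, use that $\nu_s(|\cdot|)$ is a bounded deterministic function. The bound in Proposition \ref{fluct} is linear in $M$, and $\sum_k(1+k)\p(\Omega_k)<\infty$. So Step 1 holds with $q$ arbitrarily large.
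\end{re}

\section{Wasserstein estimate for conditional laws}\label{conditional}

To prove Proposition \ref{bias}, we begin with a gradient estimate for smooth drifts.

\begin{lemma}\label{gradient}
There is a Borel function $K\ge0$, depending only on $\kappa$ and satisfying \eqref{K}, with the following property. Let $\tilde b:\R^d\to\R^d$ be smooth and satisfy \eqref{kappa}, and let $(P_t)$ be the semigroup of the diffusion with generator $\frac12\Delta+\langle\tilde b,\nabla\rangle$. Then $|P_tg|_1\le K(t)|g|_1$ for all bounded Lipschitz functions $g$.
\end{lemma}

\begin{proof}
For $r>0$ and a real Brownian motion $W$, let $\rho=\rho^r$ solve
\[
\dd\rho_t=-\rho_t\kappa(\rho_t)\,\dd t+2\,\dd W_t,\qquad\rho_0=r,
\]
with absorption at $0$. By \eqref{f}, we have $2f''(s)-s\kappa(s)f'(s)=-s$. Moreover $f'$ is continuous and positive, and tends to $1/\kappa_\infty$ at infinity by l'H\^opital's rule. So $c\le f'\le1/c$ for some $c>0$. It\^o's formula gives
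\[
\E f(\rho^r_t)=f(r)-\int_0^t\E\rho^r_s\,\dd s .
\]
Thus $\int_0^\infty\E\rho^r_s\,\dd s\le f(r)$. Also $\frac{\dd}{\dd t}\E f(\rho^r_t)\le-c\,\E f(\rho^r_t)$, whence $\E\rho^r_t\le c^{-2}e^{-ct}r$. Define
\[
K(t):=\liminf_{n\to\infty}n\,\E\rho^{1/n}_t .
\]
Then $K(t)\le c^{-2}e^{-ct}$, and Fatou's lemma gives $\int_0^\infty K\le\lim_nnf(1/n)=f'(0)$.

The diffusion with drift $\tilde b$ does not explode, by \eqref{kappa}. Start two copies from points $x,y$ with $0<|x-y|\le r$, and call their difference $V$. Couple them by reflection: until they meet, drive them by $\dd B$ and $(I-2ee^{\mathsf T})\dd B$, where $e=V/|V|$; afterwards, keep them equal. Before the meeting time, It\^o's formula and \eqref{kappa} give
\[
\dd|V_t|\le-|V_t|\kappa(|V_t|)\,\dd t+2\,\dd W_t,\qquad\dd W_t=\langle e_t,\dd B_t\rangle .
\]
After that time let $e$ be a fixed unit vector, so that $W$ is a Brownian motion, and drive $\rho^r$ by this $W$. While $|V|$ and $\rho^r$ are both positive, the noise cancels in their difference. Since $s\kappa(s)$ is locally Lipschitz on $(0,\infty)$, Gronwall's lemma gives $|V|\le\rho^r$ during this period. The copies therefore meet no later than $\rho^r$ is absorbed, and $|V_t|\le\rho^r_t$ for all $t$. Hence $|P_tg(x)-P_tg(y)|\le|g|_1\E\rho^r_t$.

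For arbitrary $x\neq y$, cut the segment $[x,y]$ into $\lceil n|x-y|\rceil$ pieces of length at most $1/n$. This gives
\[
|P_tg(x)-P_tg(y)|\le|g|_1\lceil n|x-y|\rceil\,\E\rho^{1/n}_t ,
\]
and it remains to take the lower limit as $n\to\infty$.
\end{proof}

We also use a classical fact of parabolic regularity \cite[Section 2.2]{LB}. If $\tilde b$ is smooth and $g$ is bounded and continuous, then the problem $\partial_tu=\frac12\Delta u+\langle\tilde b,\nabla u\rangle$, $u(0,\cdot)=g$, has a bounded solution that is continuous on $[0,\infty)\times\R^d$ and of class $C^{1,2}$ for $t>0$. When the diffusion does not explode, It\^o's formula shows that $u(t,\cdot)=P_tg$.

\begin{proof}[Proof of Proposition \ref{bias}]
Let $b_n$ be standard mollifications of $b^*$, so that $b_n\to b^*$ locally uniformly. Each $b_n$ is an average of translates of $b^*$ and hence satisfies \eqref{kappa}. So Lemma \ref{gradient} applies to its semigroup $(P^n_t)$, with $K$ independent of $n$.

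Fix a bounded $g$ with $|g|_1\le1$, and let $T_R:=\inf\{r\ge s:|\xi_r|\ge R\}$. By \eqref{common} and It\^o's formula, for $s\le r<t$,
\[
\dd\big[P^n_{t-r}g(\xi_r)\big]=\big\langle\nabla P^n_{t-r}g(\xi_r),\,\big(\beta_r+(b^*-b_n)(\xi_r)\big)\dd r+\dd B_r\big\rangle ,
\]
and the gradient here is bounded by $K(t-r)$. Integrate from $s$ to $t\wedge T_R$, using continuity at the endpoint, and condition on $\Fcal_s$. With $J:=\E[\int_s^tK(t-r)|\beta_r|\,\dd r\mid\Fcal_s]$, we obtain
\begin{multline*}
\big|\E[g(\xi_t)\mid\Fcal_s]-P^n_{t-s}g(\xi_s)\big|\\
\le J+f'(0)\sup_{|x|\le R}|b^*(x)-b_n(x)|+2\|g\|_\infty\,\p(T_R<t\mid\Fcal_s).
\end{multline*}
The last two terms vanish when $n\to\infty$ and then $R\to\infty$. The same computation applies to the stationary solution $Y$, which satisfies \eqref{common} with $\beta=0$. With ordinary expectations, it shows that $\mu^*(P^n_{t-s}g)\to\mu^*(g)$. Finally, Lemma \ref{gradient} gives
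\[
\big|P^n_{t-s}g(\xi_s)-\mu^*(P^n_{t-s}g)\big|\le K(t-s)\big(|\xi_s|+\mu^*(|\cdot|)\big).
\]
Combining these three facts, we get, almost surely,
\[
\big|\E[g(\xi_t)\mid\Fcal_s]-\mu^*(g)\big|\le K(t-s)\big(|\xi_s|+\mu^*(|\cdot|)\big)+J .
\]
The right side does not depend on $g$, so it bounds $\Wcal_1(\Lcal(\xi_t\mid\Fcal_s),\mu^*)$, which is a supremum over countably many such $g$. Now take expectations, using Lemma \ref{moments} and $\E J\le\eta(K*a)(t)$.
\end{proof}

\section{Wasserstein estimate for empirical measures of adapted processes}\label{adapted}

\begin{proof}[Proof of Proposition \ref{fluct}]
Consider the random signed measure $\zeta:=\int(\delta_{\xi_s}-\pi_s)\,m(\dd s)$. Given disjoint Borel sets $Q_1,\dots,Q_k$, put
\[
D_s:=\big(\mathbf 1_{Q_i}(\xi_s)-\pi_s(Q_i)\big)_{i\le k}\in\R^k .
\]
This vector is $\Fcal_s$-measurable, with $\E[D_s\mid\Fcal_{\sigma(s)}]=0$ and $\E|D_s|^2\le\sum_i\p(\xi_s\in Q_i)\le1$. If $s'\le s-2\tau$, then $s'\le\sigma(s)$ by \eqref{lag}, and so $\E\langle D_s,D_{s'}\rangle=0$. Consequently
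\[
\E\sum_i\zeta(Q_i)^2=\iint\E\langle D_s,D_{s'}\rangle\,m(\dd s)\,m(\dd s')\le p .
\]
The Cauchy--Schwarz inequality, the trivial bound $\sum_i|\zeta(Q_i)|\le2$ and $\theta\le1/2$ now give
\begin{equation}\label{cells}
\E\sum_i|\zeta(Q_i)|\le\min\{2,\sqrt{kp}\}\le2(kp)^\theta .
\end{equation}

Let $R>0$, and let $\Qcal_j$ be the partition of $Q:=[-R,R)^d$ into $2^{jd}$ congruent half-open cubes. Take $g$ with $|g|_1\le1$ and $g(0)=0$. On each cube of $\Qcal_j$, let $g_j$ be the value of $g$ at the centre of that cube, and let $g_j=0$ outside $Q$. Then $g_0=0$ and $g_j\to g\mathbf 1_Q$ uniformly. The difference $g_j-g_{j-1}$ is constant on each cube of $\Qcal_j$ and is at most $\sqrt d\,R2^{-j}$ in absolute value. Outside $Q$ we have $|g(x)|\le|x|\le R^{1-q}|x|^q$. Hence
\[
|\zeta(g)|\le\sqrt d\,R\sum_{j\ge1}2^{-j}\sum_{Q'\in\Qcal_j}|\zeta(Q')|
+R^{1-q}\int\big(|\xi_s|^q+\pi_s(|\cdot|^q)\big)\,m(\dd s).
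\]
Take the supremum over $g$ and then the expectation. By \eqref{cells},
\[
\E\Big[\sup_{|g|_1\le1}|\zeta(g)|\Big]\le2\sqrt d\,R\,p^\theta\sum_{j\ge1}2^{-j(1-d\theta)}+2M^qR^{1-q}.
\]
The series converges because $d\theta<1$. Also $p>0$, since $m$ charges some interval of length $\tau$. The choice $R=Mp^{-\theta/q}$ finishes the proof.
\end{proof}

\end{document}
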